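# Symmetry Breaking with Non-Canonical μ Terms in Free Fermionic Superstring Models: Sharp Mass Bounds and Exact Vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cleaver et al. found numerical vacua of the free fermionic model CHL5 with a $Z$–$Z'$ hierarchy, accompanied by massless or ultralight Higgs bosons, charginos and neutralinos. We determine analytically when these states can be avoided. For any number of Higgs doublets, singlets and $U(1)$ factors, and arbitrary soft terms, we show that if the doublet VEV's fall into $k$ uncoupled clusters, then $k-1$ charged scalars have tree-level mass at most $M_W$. Both the number and the constant are optimal. For both representative flat directions of CHL5, flavor-diagonal soft terms and massive top and bottom quarks therefore imply such a scalar, as well as an electroweak-scale Goldstone boson. We then give soft terms in closed form which realize prescribed VEV's. With three additional soft bilinears, the second flat direction has vacua with arbitrarily large $M_{Z'}/M_Z$ in which all Higgs-sector charginos and neutralinos, and all Higgs bosons except a standard one, are heavy. The soft mass-squared matrix can be positive up to the string scale.

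## I. INTRODUCTION

Quasi-realistic heterotic models often retain several pairs of Higgs doublets and an extra $U(1)'$. Worldsheet selection rules remove many gauge-allowed couplings, so the effective $\mu$ terms need not connect the doublets that give mass to the top and bottom quarks.

Cleaver, Cvetič, Espinosa, Everett, Langacker and Wang [1,2] studied this situation for two flat directions of the model CHL5 [3]. They obtained one numerical electroweak-scale vacuum for each, with $M_{Z'}=735$ GeV and 1 TeV. The first contains a Goldstone boson, a 10 GeV charged Higgs boson, and a massless chargino and neutralino. The second is reported to be qualitatively similar. It was left open whether other soft terms remove these states. A footnote in Sec. IV B of [1] suggests that giving vacuum expectation values (VEV's) to more fields would do so.

Several related results are known.

- Comelli and Espinosa [4] derived the neutral Higgs mass bounds used in [1].
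- Carrolo et al. [5] showed that a multi-doublet model has no decoupling limit if its vacuum breaks an exact symmetry.
- Miró, Nebot and Queiroz [6] showed that spontaneous CP violation keeps one charged and two extra neutral scalars at the electroweak scale, and asked how far this extends to other potentials.
- Camacho et al. [7] bounded the spectrum of two-doublet potentials with two minima by about 1 TeV.

Refs. [5–7] allow general quartic couplings and rely on their perturbativity. In supersymmetric models with two doublets, charged masses are related to $M_W$ by sum rules [8], and radiative spontaneous CP violation with one singlet requires a light charged Higgs boson [9].

The purpose of this paper is to obtain sharp, coupling-independent bounds for supersymmetric models with any number of doublets and singlets, to prove a converse, and to use both to settle the question left open in [1]. To our knowledge these results are new. Three ingredients have precedents. Energy differences between vacua were related to charged masses in [10], and several Higgs pairs coupled through a $U(1)$ $D$ term were minimized in [11]. Our construction of vacua generalizes the completion of squares familiar from minimal supergravity at $A=3$ [12].

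Section II derives the general results. Sections III and IV apply them to the two flat directions, and Section V contains the conclusions. Masses and potentials are at tree level unless stated otherwise.

## II. PRELIMINARIES

### A. Method

Consider a softly broken theory with canonical kinetic terms and a renormalizable superpotential. It may contain any number of Higgs doublets, Standard Model (SM) singlets $S$ and extra $U(1)$ factors, but no $SU(2)_L$ triplets. The parameters may be complex. In this subsection and the next, all other scalars are set to zero. The resulting mass matrices are principal submatrices of the full ones, so by the min-max principle our upper bounds hold in the full theory.

Assign $\epsilon_i=+1$ to doublets $\bar h_i$ with $Y=\frac12$, and $\epsilon_i=-1$ to doublets $h_i$ with $Y=-\frac12$. Let $\Phi_i=(\chi_i,\phi_i)$ denote $(\bar h_i^+,\bar h_i^0)$ or $(-h_i^{-*},h_i^{0*})$ respectively, so that $\bar h_i\cdot h_j=\Phi_j^\dagger\Phi_i$. Each singlet $F$ term and each $U(1)$ $D$ term is a function of $S$ plus a doublet bilinear. Splitting these into real and imaginary parts gives

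$$
V=V_S(S)+\Phi^\dagger{\cal M}^2(S)\Phi+\sum_r(\Phi^\dagger R_r\Phi)^2+\frac{g_2^2}{8}\,|\Phi^\dagger\epsilon\vec\sigma\Phi|^2+V_e . \tag{1}
$$

Here ${\cal M}^2$ and the constant matrices $R_r$ are Hermitian in the doublet labels, and $\epsilon={\rm diag}(\epsilon_i)$. Hypercharge contributes $R=g_Y\epsilon/\sqrt8$. The term

$$
V_e=\sum_e\Big|\sum_{ij}y^e_{ij}(\chi_i\phi_j-\phi_i\chi_j)\Big|^2
$$

arises if a charged singlet couples to two Higgs doublets.

Take a local minimum with $\langle\chi\rangle=0$, $\langle\phi\rangle=v\neq0$ and energy $V_0$, and define

$$
M_W^2=\tfrac12g_2^2|v|^2,\quad M_Z^2=\tfrac12G^2|v|^2,\quad d=v^\dagger\epsilon v,\quad\delta=\frac{d}{|v|^2},\quad\rho_r=v^\dagger R_rv,
$$

where $G^2=g_2^2+g_Y^2$. (The $v_i$ of [1] are larger by $\sqrt2$.) With $p=\phi^\dagger\epsilon\phi$ and $q=\chi^\dagger\epsilon\chi$, one has

$$
|\Phi^\dagger\epsilon\vec\sigma\Phi|^2=(p-q)^2+4|\phi^\dagger\epsilon\chi|^2 .
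$$

Stationarity in $\phi$ reads

$$
Nv=0,\qquad N\equiv{\cal M}^2(\langle S\rangle)+2\sum_r\rho_rR_r+\frac{g_2^2}{4}\,d\,\epsilon . \tag{2}
$$

Completing the squares in (1) gives the following exact identity at $S=\langle S\rangle$:

$$
\begin{aligned}
V-V_0={}&\phi^\dagger N\phi+\chi^\dagger N\chi-\frac{g_2^2}{2}\,d\,q+\frac{g_2^2}{2}|\phi^\dagger\epsilon\chi|^2\\
&+\frac{g_2^2}{8}(p-q-d)^2+\sum_r(\Phi^\dagger R_r\Phi-\rho_r)^2+V_e .
\end{aligned}\tag{3}
$$

The charged mass matrix is therefore

$$
M_\pm^2=N+K+E,\qquad K=\frac{g_2^2}{2}\left(\epsilon vv^\dagger\epsilon-d\,\epsilon\right), \tag{4}
$$

where $E\ge0$ comes from $V_e$. The physical states are orthogonal to $v$.

The matrix $K$ annihilates $v$ and preserves the span of $v$ and $\epsilon v$. When this span is two-dimensional, the trace of $K$ on it is $M_W^2$, so its eigenvalues there are $0$ and $M_W^2$. On the orthogonal complement $K=-\delta M_W^2\epsilon$. Since $|\delta|\le1$,

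$$
K\le M_W^2 . \tag{5}
$$

### B. Bounds for Arbitrary Soft Terms

Partition the doublets so that ${\cal M}^2(\langle S\rangle)$, all $R_r$ and all $y^e$ are block diagonal. We call a block with a nonzero VEV a *cluster*. Different clusters may couple to the same singlets. Let there be $k$ clusters, let $u_A$ be the projection of $v$ on cluster $A$, and set $d_A=u_A^\dagger\epsilon u_A$.

**(i) Several clusters.** *At least $k-1$ physical charged scalars have $m^2\le M_W^2$, and at least $k-2$ have $m^2\le|\delta|M_W^2$. If none is massless, then*

$$
\begin{aligned}
k=2:&\quad d_1d_2<0;\\
k\ge3:&\quad d\,d_A>0\ \text{for one cluster, and}\ d\,d_A<0\ \text{for all others.}
\end{aligned}\tag{6}
$$

Since $N$ is block diagonal, (2) gives $Nu_A=0$ for each $A$. Also, $V_e$ vanishes for $\phi=v$ and $\chi=\sum_Ax_Au_A$. On this $k$-dimensional space,

$$
\chi^\dagger M_\pm^2\chi=\chi^\dagger K\chi
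=\frac{g_2^2}{2}\Big[\big|\textstyle\sum_Ad_Ax_A\big|^2-d\sum_Ad_A|x_A|^2\Big]
=-\dfrac{g_2^2}{2}\displaystyle\sum_{A<B}d_Ad_B|x_A-x_B|^2 . \tag{7}
$$

All soft terms and Yukawa couplings have dropped out. Imposing $v^\dagger\chi=0$ leaves $k-1$ dimensions, on which (5) applies. Imposing also $v^\dagger\epsilon\chi=0$ leaves at least $k-2$, on which $K\le|\delta|M_W^2$. The min-max principle gives both bounds.

If no physical charged scalar is massless, (7) is positive unless all $x_A$ are equal. For $k=2$ this is equivalent to $d_1d_2<0$. For $k\ge3$ it requires $d\ne0$, since otherwise (7) has rank at most one. A common shift of the $x_A$ then sets $\sum_A d_Ax_A=0$. The form $d\sum_Ad_A|x_A|^2$ is positive on constant vectors. Positivity of (7) says that it is negative definite on the complement which is orthogonal with respect to this same form. By Sylvester's law of inertia, this is equivalent to (6).

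For two clusters, (7) gives the stronger bound

$$
m^2_{H_1^\pm}\le-M_W^2\,\frac{d_1}{|u_1|^2}\,\frac{d_2}{|u_2|^2}. \tag{8}
$$

The same identity constrains the neutral scalars. For $\chi=0$, (3) is independent of the $k$ cluster phases. If the singlet VEV's break the extra $U(1)$'s, only one combination of these phases is eaten, and $k-1$ massless states remain. Along the $k$ real directions $u_A$, only the squares in (3) contribute. Hence $k$ further neutral mass-squares are bounded by the ordered eigenvalues of

$$
{\cal G}_{AB}=\frac{\frac12g_2^2d_Ad_B+4\sum_r(u_A^\dagger R_ru_A)(u_B^\dagger R_ru_B)}{|u_A||u_B|}. \tag{9}
$$

**(ii) Competing configurations.** *Let $V_e=0$, and suppose all physical charged scalars are heavier than $M_W$. Then $V\ge V_0$ for every doublet configuration at $S=\langle S\rangle$, including charge-breaking ones. Equality requires $\Phi_i=v_i\zeta$ for a common doublet $\zeta$.*

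By (4) and (5), $N$ is positive definite on $v^\perp$. Thus $N\ge0$, with kernel spanned by $v$. We may take $d\ge0$, because (3) is unchanged under $\epsilon\to-\epsilon$. An $SU(2)_L$ rotation brings any configuration to the form $\phi^\dagger\epsilon\chi=0$, $p\ge q$. Then (3) gives

$$
V-V_0\ge\phi^\dagger N\phi+\chi^\dagger N\chi-\tfrac12g_2^2\,d\,q .
$$

If $d\,q\le0$, the right side is non-negative, and it can vanish only if $\phi$ and $\chi$ are both proportional to $v$.

Otherwise $d>0$ and $p\ge q>0$. Put $\hat\phi=\phi/\sqrt p$ and $\hat\chi=\chi/\sqrt q$. Choose $w=\alpha\hat\phi+\beta\hat\chi$ with $|\alpha|^2+|\beta|^2=1$ and $v^\dagger\epsilon w=0$. Then $w^\dagger\epsilon w=1$, and $w$ is not proportional to $v$. Using $N\ge0$ and the Cauchy–Schwarz inequality,

$$
\phi^\dagger N\phi+\chi^\dagger N\chi\ \ge\ q\,(\hat\phi^\dagger N\hat\phi+\hat\chi^\dagger N\hat\chi)\ \ge\ q\,w^\dagger Nw .
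$$

By (4), $V-V_0\ge q\,w^\dagger M_\pm^2w>0$, which completes the proof.

Consequently, when $V_e=0$, a deeper configuration with the same singlet VEV's forces $m_{H_1^\pm}\le M_W$. So does any symmetry that fixes $\langle S\rangle$ and changes $v$ by more than a phase, whether it is continuous, discrete or CP. For supersymmetric potentials this sharpens the non-decoupling results of [5,6] to a bound with no dependence on the couplings.

### C. Vacua with Prescribed VEV's

We now retain all scalars $\psi_i$ and let $W=\sum_tW_t$ be a sum of cubic monomials. Prescribe positive VEV's for a set of doublets and singlets, and call the other multiplets *spectators*. We assume:

- (a) Each monomial without spectators has a positive value $T_t$ at these VEV's.
- (b) Each other monomial is at least quadratic in the field components with zero VEV.
- (c) With clusters defined by the spectator-free $\bar hhS$ monomials, no coupling $y^e$ joins different clusters.

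For brevity we take one $U(1)'$, with coupling $g'$ and charges $Q_i$. Kinetic mixing only shifts $Q_i\to Q_i+\kappa Y_i$. Write $D'=\sum Q_i|\psi_i|^2$, $D_Y=2\sum Y_i|\psi_i|^2$ and $\vec D=\sum\psi_i^\dagger\vec\sigma\psi_i$.

For multiplets with a VEV, set $\omega_i=\langle\partial W/\partial\psi_i\rangle/\langle\psi_i\rangle$, using the neutral component, and $\nu_i=0$. For spectators, set $\omega_i=0$ and choose $\nu_i>0$. Take

$$
V_{soft}=\sum_im_i^2|\psi_i|^2-\Big(\sum_tA_tW_t+h.c.\Big)
$$

with

$$
A_t=\omega_i+\omega_j+\omega_l\quad(W_t\propto\psi_i\psi_j\psi_l),\qquad
m_i^2=\omega_i^2+\nu_i^2-\tfrac12G^2d\,Y_i-g'^2Q_i\langle D'\rangle . \tag{10}
$$

Since $\sum_i\omega_i\psi_i\,\partial W/\partial\psi_i=\sum_tA_tW_t$, the complete potential is

$$
\begin{aligned}
V-V_0={}&\sum_i\Big|\frac{\partial W}{\partial\psi_i}-\omega_i\psi_i^*\Big|^2+\sum_i\nu_i^2|\psi_i|^2+\frac{g'^2}{2}(D'-\langle D'\rangle)^2+V_{NA}\\
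&+\frac{G^2}{8}(D_Y-d)^2+\frac{g_2^2}{8}\big(|\vec D|^2-D_Y^2\big),
\end{aligned}\tag{11}
$$

where $V_{NA}\ge0$ contains the color and hidden sector $D$ terms. Every term vanishes at the prescribed VEV's, and only the last can be negative. Electrically neutral configurations have $D_Y=-D^3$, so the prescribed point is an absolute minimum among them. For $d=0$ it is an absolute minimum without restriction.

**(iii) Converse of (i).** *Scale the singlet VEV's and the $\nu_i$ with a common parameter $s$, at fixed $v$. If $k=1$ or (6) holds, then for large $s$ the prescribed point is a local minimum of the complete potential. Exactly $k-1$ physical charged mass-squares stay finite, and they tend to the nonzero eigenvalues of the form (7) relative to $|\chi|^2$. The others grow as $s^2$.*

Let $y$ denote the components with VEV's and $x$ all the others. We have $V(y,0)\ge V_0$, and by (b) the potential has no terms linear in $x$.

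At the vacuum, the non-negative terms of (11) give a quadratic form $P(x)\ge0$. Its leading part in $\chi$ is $|J\chi|^2$, where

$$
J=\begin{pmatrix}\omega_{\bar h}&-\mu\\-\mu^T&\omega_h\end{pmatrix},\qquad
\chi^\dagger J\chi=\sum_{ij}\mu_{ij}v_iv_j\Big|\frac{\chi_i}{v_i}-\frac{\chi_j}{v_j}\Big|^2 . \tag{12}
$$

Here $\mu_{ij}\ge0$ is the effective $\mu$ matrix, and $J$ is proportional to $s$. The kernel of $J$ is exactly the span of the $u_A$, and by (c) $P$ vanishes on this span for every $s$.

As $s\to\infty$, $P/s^2$ tends to $|J\chi|^2/s^2$ plus a positive definite form in the spectators. So $P$ has a gap of order $s^2$ above its kernel. The last term of (11) adds an $s$-independent form, equal to $K$ on the fields $\chi$. Degenerate perturbation theory gives the stated eigenvalues.

Under the hypothesis, the form in $x$ is then positive definite in the gauge $v^\dagger\chi=0$. By continuity, $V(y,x)\ge V(y,0)\ge V_0$ near the vacuum, which proves the claim.

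Thus, under (a)–(c), condition (6) classifies the patterns with $k\ge2$ that are available at large hierarchy without massless charged scalars, and the number $k-1$ in (i) is optimal. So are both constants. For $k$ doublets without $\mu$ terms, with one $\bar h$ and $d>0$, the charged spectrum is that of $K$: one state at $M_W^2$ and $k-2$ at $\delta M_W^2$.

### D. Results: Model CHL5

We take the fields, charges and trilinear superpotentials from [1], and reproduce the latter in (15) and (18). The remaining couplings, of singlets to hidden sector fields [2], contain at least two hidden fields. The lepton doublets $h_a,h_d,h_e$ have zero VEV, as in [1].

Both superpotentials are invariant under the global $U(1)_X$ with

$$
X(h_c)=1,\qquad X(\bar h_a)=X(d_b^c)=X(e_a^c)=X(e_f^c)=-1, \tag{13}
$$

and all other charges zero. We call soft terms *flavor diagonal* if they consist of gaugino masses, diagonal scalar masses and trilinears with the monomials of $W$. Such terms respect $X$ however non-universal they are, and renormalization group running preserves the symmetry to all orders.

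The symmetry makes ${\cal M}^2$ and $R_r$ block diagonal between $\{h_c,\bar h_a\}$ and the other Higgs doublets. By inspection the same is true of $y^e$. The components $t$ and $b$ of $Q_c$ obtain their masses from $\bar h_c$ and $h_c$, which lie in different blocks. For every $X$-invariant choice of soft terms, with $U(1)'$ broken by singlets, (i) therefore gives

$$
m_tm_b\ne0\quad\Longrightarrow\quad m_{H_1^\pm}\le M_W\ \text{ and a massless neutral scalar.} \tag{14}
$$

The massless scalar is the Goldstone boson of $X$, so no loop of renormalizable couplings lifts it. Only doublet VEV's break $X$, which makes it an electroweak-scale state of the Weinberg–Wilczek type [13].

## III. $P_1'P_2'P_3'$ FLAT DIRECTION

### A. Effective Superpotential

Suppressing the coefficients of the terms in brackets,

$$
W=\Gamma_s\bar h_ch_b'\varphi_{20}'+\big[Q_cu_c^c\bar h_c+Q_cd_b^ch_c+Q_cd_d^ch_a+(e_a^ch_a+e_f^ch_d)h_c+(e_h^c+e_e^c)h_eh_a\big]. \tag{15}
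$$

Let $v_1,v_2,v_3,s$ be the VEV's of $h_c,\bar h_c,h_b',\varphi'_{20}$. The clusters are $\{h_c\}$ and $\{\bar h_c,h_b'\}$, and (a)–(c) hold.

### B. Symmetry Breaking Patterns

Condition (6) becomes $v_2>v_3$. For flavor-diagonal soft terms, it is necessary for a minimum of this pattern without a massless charged scalar. By (iii), it is also sufficient at large $s$ with the soft terms (10).

If $v_2^2\ge v_1^2+v_3^2$, so that $d\ge0$, more is true. The second line of (11) can be written as

$$
\frac{g_2^2}{8}(|\vec D|-d)^2+\frac{g_Y^2}{8}(D_Y-d)^2+\frac{g_2^2}{4}\,d\,(|\vec D|-D_Y).
$$

By the triangle inequality, $|\vec D|$ is at least $|\bar h_c|^2$ minus the squared norms of all other doublets. All doublets of the model have $2Y\le1$, and all $SU(2)_L$ singlets have $2Y\le2$. Hence

$$
|\vec D|-D_Y\ge-2\sum_{\rm spectators}|\psi_i|^2 .
$$

Choosing $\nu_i\ge M_W$ gives $V\ge V_0$ everywhere. For any value of $s$, these vacua are absolute minima, including along all color- and charge-breaking directions.

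### C. Mass Spectrum

**(1) Charged Higgs bosons.** Equation (8) reads

$$
m^2_{H_1^\pm}\le M_W^2\,\frac{v_2^2-v_3^2}{v_2^2+v_3^2}. \tag{16}
$$

The vacua just constructed saturate this as $s\to\infty$. Taking also $v_3/v_2\to0$ shows that $M_W$ in (14) is the exact supremum.

The example of [1] has $(v_1,v_2,v_3)=(90,163,161)$ GeV and $M_W=82.8$ GeV. Allowing for the rounding of these VEV's, the bound lies between 6.5 and 11.3 GeV, consistent with the 10 GeV found there.

**(2) Neutral Higgs bosons.** The trace of (9) bounds the two lightest CP-even states together:

$$
m_{h_1^0}^2+m_{h_2^0}^2\le\Big(\frac{G^2}{2}+2g'^2Q_1^2\Big)v_1^2
+\frac{\frac12G^2(v_2^2-v_3^2)^2+2g'^2(Q_2v_2^2+Q_3v_3^2)^2+4\Gamma_s^2v_2^2v_3^2}{v_2^2+v_3^2}. \tag{17}
$$

For the same example, take $\Gamma_s=0.22$, $g'^2=0.43^2/16.67$, $Q_1=Q_3=-0.65$ and $Q_2=2.04$. The right side is then $(66\ {\rm GeV})^2$. The bound quoted in [1] for $m_{h_2^0}$ alone is 85 GeV.

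**(3) Higgsinos.** The field $\bar h_a$ does not occur in (15), so the soft terms cannot give its fermion a mass of order $s$. A fully decoupled Higgs sector must be sought in the other direction.

## IV. $P_2P_3|_F$ FLAT DIRECTION

### A. Effective Superpotential

In this case

$$
\begin{aligned}
W={}&\Gamma_1\bar h_ah_c\varphi_{25}+\Gamma_2\bar h_ch_b\varphi_{20}+\Gamma_3\bar h_dh_b\varphi_{28}+\Gamma_4\bar h_ch_g\varphi_{21}+\Gamma_5\bar h_dh_g\varphi_{29}\\
&+\Gamma_6\varphi_{25}\varphi_{21}\varphi_{29}+\Gamma_7\varphi_{25}\varphi_{20}\varphi_{28}\\
&+\big[Q_cu_c^c\bar h_c+Q_cd_b^ch_c+(Q_a+Q_b)(d_d^ch_g+d_c^ch_b)+u_b^{c\prime}d_c^cd_d^c\\
&\qquad+(e_a^ch_a+e_f^ch_d)h_c+e_e^{c\prime}h_gh_b+(e_b^c+e_i^c)h_gh_a\big].
\end{aligned}\tag{18}
$$

We give VEV's $v_{\bar a},v_{\bar c},v_{\bar d},v_b,v_c,v_g$ to the six Higgs doublets, and $s_{20},s_{21},s_{25},s_{28},s_{29}$ to the five singlets. These eleven multiplets form the Higgs sector. Their $U(1)'$ charges are:

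| Field | $\bar h_a$ | $\bar h_c$ | $\bar h_d$ | $h_{b,c,g}$ | $\varphi_{20,21}$ | $\varphi_{25}$ | $\varphi_{28,29}$ |
|---|---|---|---|---|---|---|---|
| $100\,Q$ | $-74$ | $204$ | $65$ | $-65$ | $-139$ | $139$ | $0$ |

The exponent vectors of the first seven monomials are linearly independent. In a linear relation with coefficients $c_t$, the field $\bar h_a$ gives $c_1=0$. The fields $h_b,\varphi_{20},\varphi_{28}$ give $c_2+c_3=c_2+c_7=c_3+c_7=0$, so these three vanish. The fields $h_g,\varphi_{21},\varphi_{29}$ do the same for $c_4,c_5,c_6$. We can therefore rephase the fields to make all $\Gamma_t$ positive.

Assumptions (a)–(c) then hold, with clusters $\{\bar h_a,h_c\}$ and $\{\bar h_c,\bar h_d,h_b,h_g\}$. There are still two clusters, so switching on more VEV's does not evade (14).

### B. Symmetry Breaking Patterns

To evade (14), the soft terms must break $X$. We add to (10)

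$$
\Delta V=L^2\Big|h_c-\frac{v_c}{v_b}h_b\Big|^2+B^2\left[({\rm Im}\,\varphi_{28})^2+({\rm Im}\,\varphi_{29})^2\right]. \tag{19}
$$

Apart from diagonal masses, this contains three bilinears, $h_b^\dagger h_c$, $\varphi_{28}^2$ and $\varphi_{29}^2$, all invariant under the unbroken gauge group. The first joins the clusters. The other two lift accidental singlet symmetries, a use of bilinears discussed in [14].

We scale $L$, $B$, the $\nu_i$, the gaugino masses and the singlet VEV's with $s$, and require

$$
\xi\equiv\frac{s_{20}s_{29}}{s_{21}s_{28}}\ \notin\ \Big\{\frac{\Gamma_3\Gamma_4}{\Gamma_2\Gamma_5},\ \frac{\Gamma_7}{\Gamma_6}\Big\}. \tag{20}
$$

With the couplings in Table VI of [1], the excluded values are about 0.91 and 1.08. One admissible choice is

$$
(s_{20},s_{21},s_{25},s_{28},s_{29})=s\,(1,1,\sqrt2,1,2).
$$

**(iv) Decoupled vacua.** *Choose any positive VEV's satisfying (20), any $L,B>0$, and generic gaugino masses. For large $s$, the soft terms (10) and (19) make this point a local minimum of the complete potential, and an absolute minimum among neutral configurations. The $Z'$, the four charginos, the fourteen neutralinos and all physical scalars but one have masses of order $s$. The remaining scalar has SM couplings as $s\to\infty$, and $m_h^2\ge\delta^2M_Z^2$ in this limit.*

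The statement about the minimum follows from the proof of (iii). The terms (19) are squares that vanish at the VEV's, and the first reduces the kernel of $P$ to the multiples of $v$. The same proof shows that all charged and spectator scalars are heavy. The other masses are treated next.

### C. Mass Spectrum

**(1) Neutral Higgs bosons.** The neutral potential is a sum of squares that vanish at the vacuum. Its mass matrix divided by $s^2$ has a limit in which doublets and singlets do not mix, because the mixing entries are of order $s|v|$.

The doublet block is given by $|J\,\delta\phi|^2$ and the first term of (19). Its kernel consists of the complex multiples of $v$.

For the singlets, put $\varphi_n=s_n(1+z_n)$. A null vector must annul each linearized square in (11):

$$
\begin{gathered}
z_{25}+z_{29}=z_{21}^*,\quad z_{25}+z_{21}=z_{29}^*,\quad z_{25}+z_{28}=z_{20}^*,\quad z_{25}+z_{20}=z_{28}^*,\\
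T_6(z_{21}+z_{29}-z_{25}^*)+T_7(z_{20}+z_{28}-z_{25}^*)=0,\\
{\rm Re}\,(s_{25}^2z_{25}-s_{20}^2z_{20}-s_{21}^2z_{21})=0 .
\end{gathered}\tag{21}
$$

Write $z_n=r_n+i\theta_n$. The first line gives $r_{25}=0$, $r_{29}=r_{21}$ and $r_{28}=r_{20}$. The other two lines reduce to

$$
T_6r_{21}+T_7r_{20}=0,\qquad s_{21}^2r_{21}+s_{20}^2r_{20}=0 .
$$

The determinant of this system is proportional to $\Gamma_6\xi-\Gamma_7\neq0$, so all $r_n$ vanish. The phases obey

$$
\theta_{25}+\theta_{21}+\theta_{29}=\theta_{25}+\theta_{20}+\theta_{28}=0,
$$

and (19) sets $\theta_{28}=\theta_{29}=0$. Only the $U(1)'$ gauge direction remains.

The limiting kernel thus has three real dimensions, two of which are eaten by the $Z$ and $Z'$. Exactly one physical scalar is not heavy. Its eigenvector tends to the real direction $v$, so it has SM couplings. By (9) its mass is at most of order $|v|$. On this eigenvector the square $\frac18G^2(D_Y-d)^2$ contributes $\delta^2M_Z^2$ in the limit, and the other squares contribute non-negative amounts.

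**(2) Charginos.** The wino and the three higgsino pairs have a mass matrix equal to ${\rm diag}(M_2,\mu)$ up to entries of order $|v|$. Here

$$
\det\mu=\Gamma_1s_{25}\,(\Gamma_2\Gamma_5s_{20}s_{29}-\Gamma_3\Gamma_4s_{21}s_{28}), \tag{22}
$$

which is nonzero by (20). All four masses are of order $s$.

**(3) Neutralinos.** To the same accuracy, the mass matrix splits into three blocks. The neutral wino has mass $M_2$, and the six higgsinos are massive by (22). The last block contains the two Abelian gauginos and the five singlinos. The singlino submatrix has determinant

$$
\det\frac{\partial^2W}{\partial\varphi_m\partial\varphi_n}=-2\,\Gamma_6^2\Gamma_7^2\,s_{25}^3\,(\Gamma_6s_{21}s_{29}+\Gamma_7s_{20}s_{28})\ne0 . \tag{23}
$$

Its Schur complement is the $2\times2$ gaugino mass matrix shifted by a fixed matrix, which is nonsingular for generic gaugino masses. This completes the proof of (iv).

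Items (2) and (3) do not involve (19). The suggestion in [1] that further VEV's remove the massless states is therefore correct for the charginos and neutralinos, but by (14) it fails for the CP-odd scalar.

**(4) Quark masses and $Z$–$Z'$ mixing.** The masses $m_t$, $m_b$ and $m_s$ are set independently by $v_{\bar c}$, $v_c$ and $v_{b,g}$. They can be given their observed values, with $v_{\bar a}$ and $v_{\bar d}$ supplying the rest of $M_Z$. The example in [1] had $m_b=115$ GeV. With the observed masses $\delta\simeq1$, so the lower bound on $m_h$ is essentially $M_Z$.

The mixing angle is of order $|v|^2/s^2$ and is proportional to

$$
\sum_i\epsilon_i(Q_i+\kappa Y_i)v_i^2=1.39\,(v_{\bar c}^2-v_{\bar a}^2)+\big(0.65+\tfrac12\kappa\big)|v|^2 . \tag{24}
$$

If $m_t$ is not held fixed and $|0.65+\kappa/2|<1.39$, the VEV's can be chosen to cancel the mixing exactly.

### D. Running of the Soft Mass Parameters

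The vacua (iv) do not require negative soft mass-squares at the string scale. Choose $s_{25}^2$ equal or sufficiently close to $s_{20}^2+s_{21}^2$. Then $\omega_i^2$ or $\nu_i^2$ dominates in (10) at large $s$. The Hermitian soft mass matrix $m^2$, including the non-negative contribution of (19), is positive definite at the low scale.

The spectators $e_b^c$, $e_d$, $\varphi_{18}$ and $S_7$ have charges $(6Y,100Q)=(6,-9)$, $(-6,9)$, $(0,-139)$ and $(0,139)$ [1]. Positive combinations of these vectors span the plane. By increasing the corresponding $\nu_i$ we can therefore arrange

$$
{\rm Tr}\,(Ym^2)={\rm Tr}\,(Qm^2)=0 .
$$

First set the gaugino masses to zero. Let $\lambda$ and $a$ be the Yukawa and soft trilinear tensors, with lowered indices denoting conjugation, and let $t$ be the logarithm of the scale divided by $16\pi^2$. The one-loop equation [15] is

$$
\frac{d(m^2)_i^j}{dt}=\{\gamma,m^2\}_i^j+2\lambda_{ipq}\lambda^{jpr}(m^2)_r^q+a_{ipq}a^{jpq}+\dots,\qquad\gamma_i^j=\tfrac12\lambda_{ipq}\lambda^{jpq}, \tag{25}
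$$

where the dots are linear in the two traces. By gauge invariance the displayed terms cancel in the equations for the traces, which therefore remain zero.

Let $dU/dt=\gamma U$, with $U=1$ at the low scale. While $m^2$ is positive, the second and third terms of (25) are positive semidefinite. Hence $U^{-1}m^2(U^\dagger)^{-1}$ is non-decreasing, and $m^2$ stays positive definite up to the string scale. By continuity this remains true when the gaugino masses are a sufficiently small fixed fraction of $s$.

## V. CONCLUSIONS

We have replaced the numerical symmetry breaking examples for CHL5 by statements that hold throughout the soft parameter space. In a supersymmetric doublet–singlet Higgs sector, $k$ uncoupled clusters force $k-1$ charged scalars to lie at or below $M_W$. In the absence of charged-singlet couplings, a competing vacuum at the same singlet VEV's forces at least one to do so. The explicit soft terms (10) show that these bounds cannot be improved.

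For both flat directions, flavor-diagonal soft terms and massive top and bottom quarks imply a light charged scalar and a Goldstone boson. The proof uses neither the form of $V_S$ nor the size of the singlet VEV's, so at the renormalizable level it also covers intermediate-scale $U(1)'$ breaking. In the second direction, three soft bilinears remove the obstruction. They give an arbitrarily large $Z$–$Z'$ hierarchy with a single light Higgs boson and heavy Higgs-sector fermions.

These results have limits. The mass bounds and the constructed vacua are at tree level, and we have not computed loop corrections to either. The soft terms are chosen rather than derived from string dynamics, and they are tuned to keep $|v|\ll s$. For $d\ne0$ we have not excluded deeper charge-breaking minima in the second direction. Finally, the massless exotic fermions outside the Higgs sector, the incorrect gauge couplings and the baryon number violation found in [1,2] remain, so the model as a whole is still not realistic.

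## REFERENCES

[1] G. Cleaver, M. Cvetič, J. R. Espinosa, L. Everett, P. Langacker and J. Wang, hep-ph/9811355.

[2] G. Cleaver, M. Cvetič, J. R. Espinosa, L. Everett, P. Langacker and J. Wang, hep-ph/9807479.

[3] S. Chaudhuri, G. Hockney and J. Lykken, Nucl. Phys. **B469** (1996) 357.

[4] D. Comelli and J. R. Espinosa, Phys. Lett. **B388** (1996) 793.

[5] S. Carrolo, J. C. Romão, J. P. Silva and F. Vazão, Phys. Rev. **D103** (2021) 075026.

[6] C. Miró, M. Nebot and D. Queiroz, Phys. Rev. **D111** (2025) L111703.

[7] J. M. Camacho, C. Miró, M. Nebot and T. Tobarra, arXiv:2606.02710.

[8] M. Drees, E. Ma, P. N. Pandita, D. P. Roy and S. K. Vempati, hep-ph/9805242, and references therein.

[9] K. S. Babu and S. M. Barr, hep-ph/9308217.

[10] A. Barroso, P. M. Ferreira, R. Santos and J. P. Silva, Phys. Rev. **D74** (2006) 085016.

[11] F. Caracciolo and A. Romanino, arXiv:1207.5376.

[12] H. P. Nilles, M. Srednicki and D. Wyler, Phys. Lett. **B120** (1983) 346; J.-M. Frère, D. R. T. Jones and S. Raby, Nucl. Phys. **B222** (1983) 11.

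[13] S. Weinberg, Phys. Rev. Lett. **40** (1978) 223; F. Wilczek, Phys. Rev. Lett. **40** (1978) 279.

[14] P. Langacker, G. Paz and I. Yavin, arXiv:0811.1196.

[15] S. P. Martin and M. T. Vaughn, Phys. Rev. **D50** (1994) 2282.
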